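\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\e}{\varepsilon}
\newcommand{\cp}{c_{00}^+}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title{Minimality among non-Hilbertian subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a superreflexive Banach space $X$ with a symmetric basis which is
saturated with $\ell_2$, is not Hilbertian, and embeds complementably into each
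of its non-Hilbertian subspaces. Thus $X$ has exactly two infinite dimensional
subspaces up to mutual embeddability. This answers a question of Cuellar Carrera,
de Rancourt and Ferenczi on non-trivial $d_2$-minimal spaces, and the symmetric
case of a question of de Rancourt and Kurka.
\end{abstract}
\maketitle

\section*{Introduction}

The classical notion of minimality does not distinguish $\ell_2$ from the many
other spaces all of whose subspaces contain $\ell_2$. Such spaces are a basic
obstacle in the problem of counting the subspaces of a Banach space, and they call
for a notion of minimality which ignores the Hilbertian subspaces.

By a subspace we mean a closed infinite dimensional one. A space is
\textit{Hilbertian} if it is isomorphic to a Hilbert space, and \textit{minimal}
if it embeds into each of its subspaces. Following Cuellar Carrera, de Rancourt
and Ferenczi \cite{crf}, a non-Hilbertian space is \textit{$d_2$-minimal} if it
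embeds into each of its non-Hilbertian subspaces. Minimal non-Hilbertian spaces,
such as $c_0$, $\ell_p$ for $p\neq2$, the dual of Tsirelson space \cite{cjt} or
Schlumprecht space \cite{as}, are $d_2$-minimal for a trivial reason: they have no
Hilbertian subspaces. Every other $d_2$-minimal space is saturated with $\ell_2$.
Question 6.8 of \cite{crf} asks whether a non-trivial $d_2$-minimal space exists.

Let us review what is known. By \cite{g,kt} a separable non-Hilbertian space has
at least two non-isomorphic subspaces. Johnson asked whether it can have exactly
two, and Ferenczi and Rosendal \cite{fr} conjectured that it is always ergodic,
i.e.\ that $E_0$ Borel reduces to isomorphism between its subspaces. It was proved
in \cite{crf} that a non-ergodic, non-Hilbertian separable space has a
$d_2$-minimal subspace. A space as in Johnson's question would be a non-trivial
$d_2$-minimal space. The known results exclude candidates. An asymptotically
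Hilbertian space is never $d_2$-minimal \cite[Proposition 6.9]{crf}, and it is
Hilbertian or ergodic \cite{an}. A non-ergodic space is \textit{near Hilbert},
i.e.\ has type $p$ and cotype $q$ for all $p<2<q$ \cite{cu}. De Rancourt and Kurka
\cite{rk} showed that every non-Hilbertian near Hilbert Orlicz sequence space has
a non-Hilbertian, asymptotically Hilbertian subspace. They asked whether this is
so for all near Hilbert spaces with a symmetric basis \cite[Question 1.6]{rk}, or
at least whether these have a non-Hilbertian subspace containing no $d_2$-minimal
space.

We construct a near Hilbert space $X$ with a symmetric basis such that \textit{$X$
contains $\ell_2$, is not Hilbertian, and each non-Hilbertian subspace of $X$
contains a copy of $X$ complemented in $X$} (Theorem \ref{main}). So the question
of \cite{crf} has a positive answer, and both questions of \cite{rk} on symmetric
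bases have a negative one. The subspaces of $X$, ordered by embeddability, form a
chain with two elements; the problem of which orders arise in this way is recorded
in \cite{r}. The result concerns embeddings, and it does not settle Johnson's
question on isomorphism classes.

Our starting point is the method by which Manoussakis and Pelczar \cite{mp} proved
quasiminimality of mixed Tsirelson spaces. They form long averages whose behaviour
at the relevant weights is known up to a constant, whatever the vectors being
averaged. One sequence of such averages can then be exchanged for another in the
computation of the norm, with summable errors. We use a norm which is computed
through a sequence of quantities, one for each weight, and in which a special
average can be exchanged for a basis vector. This is close also to the proof of
complementable minimality of Schlumprecht space \cite{s,as}. The difference is
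that in $X$ special averages exist only in some subspaces. The main work is to
show that they exist in all the non-Hilbertian ones, including those which are not
spanned by a block sequence.

Some further ingredients have earlier relatives. The building blocks of the norm
are variants of the $K$-functionals used in the classical constructions of
symmetric bases \cite[Section 3.b]{lt1}. The copy of $\ell_2$ is spanned by
averages iterated to an increasing depth. Vectors of this kind appear in
\cite{as2}, and the outcome resembles an unpublished observation, attributed to
Schlumprecht, that the modified version of his space contains $\ell_1$. The
thinning in Claim \ref{thin} rests on the usual proof of Carath\'eodory's theorem.

The paper is organized as follows. Section 1 fixes the notation and defines $X$.
In Section 2 we show that $X$ is symmetric and near Hilbert, and that it contains
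$\ell_2$ (Theorem \ref{ell2}). Section 3 introduces special averages and uses them
to produce complemented copies of $X$ (Theorem \ref{copy}). In Section 4 we find
the vectors needed for this in an arbitrary non-Hilbertian subspace and prove the
main theorem. Section 5 collects consequences for the subspaces of $X$ and for its
dual.

\section{Preliminaries}

Scalars are real and $\N=\{1,2,\dots\}$. We write $(e_k)$ for the unit vectors of
$c_{00}$, $x(k)$ for the coordinates of $x$, and $\cp$ for the cone of
non-negative elements of $c_{00}$. Inequalities, squares and square roots of
sequences are taken coordinatewise. The restriction of $x$ to $E\subset\N$ is
denoted by $Ex$, and $x_{>k}$, $x_{\geq k}$, $x_{<k}$ are the restrictions to the
corresponding intervals. A \textit{lattice seminorm} is a seminorm $t$ with
$t(x)\leq t(y)$ whenever $|x|\leq|y|$. We call $f:\cp\to[0,\infty)$ a
\textit{concave gauge} if it is positively homogeneous and
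$f(\mu+\nu)\geq f(\mu)+f(\nu)$. Such a function is concave and non-decreasing.

Let $(\e_i)$ be independent random signs. A space has \textit{type} $p$ if
$(\E\nrm{\sum\e_iy_i}^2)^{1/2}\leq C(\sum\nrm{y_i}^p)^{1/p}$ for some $C$ and all
finite sequences $(y_i)$. \textit{Cotype} $p$ is defined by the reverse
inequality. We use Kwapie\'n's theorem \cite{k}, that a space of type 2 and cotype
2 is Hilbertian, and Khintchine's inequality
$\E|\sum\e_ia_i|\geq(\frac13\sum a_i^2)^{1/2}$.

\begin{notation}
Put $n_0=10$ and, for $k\in\N$,
$$
g_k=n_{k-1}^6,\qquad n_k=g_k^{3g_k},\qquad h_k=\prod_{i<k}(1+g_i),\qquad
\gamma_k=\sum_{l\geq k}\frac1{g_l}.
$$
Then $h_k\leq n_{k-1}$, $k\leq n_{k-1}$, $\gamma_k\leq2/g_k$,
$n_k^{\gamma_{k+1}}\leq2$ and $16^{\gamma_1}\leq2$. The numerical bounds on sums
and products of these numbers which occur below hold with a wide margin.
\end{notation}

\begin{definition}
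Call $u\in\cp$ $k$-admissible if $\sum_au(a)^{g_k}\leq g_k^{2g_k}$. For $z\in\cp$
let
$$
F_k(z)=\min\Big\{\sum_a\frac{g_k\,z(a)}{1+u(a)}:\ u\text{ is $k$-admissible}\Big\}.
$$
\end{definition}

The minimum exists, since only the coordinates in $\supp z$ matter. The function
$F_k$ is small on vectors with few coordinates, large on long flat vectors, and
almost additive on short sums.

\begin{lemma}\label{F}
Let $z,z_1,\dots,z_N\in\cp$.
\begin{enumerate}
\item $F_k$ is a permutation invariant concave gauge, and
$\nrm{x}_{(k)}=F_k(x^2)^{1/2}$ is a lattice norm on $c_{00}$.
\item $F_k(z)\leq g_k\nrm{z}_1$ and $\nrm{x}_{(k)}\leq g_k^{-1/2}\nrm{x}_1$. In
particular $F_k(z)\leq(\#\supp z)^2\nrm{z}_\infty/g_k$.
\item $F_k(z_1+\dots+z_N)\leq N^{1/g_k}\sum_iF_k(z_i)$.
\item There is a set $H$ with $\#H\leq g_k^{2g_k}$ and
$\sum_{a\notin H}z(a)\leq2F_k(z)/g_k$.
\item If $z$ is constant on its support and $\#\supp z=n_k$, then
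$F_k(z)\geq(1+1/g_k)^{-1}g_k\nrm{z}_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=g_k$.

(1) $F_k$ is a minimum of positive linear functionals, whose coefficients lie in
$[1/(2g),g]$. The admissible $u$ form a convex set and $(s,v)\mapsto s^2/(1+v)$ is
convex for $v\geq0$. Hence $x\mapsto F_k(x^2)$ is convex. It is also even and
2-homogeneous, so its square root is a norm.

(2) Take $u=0$ for the first inequality. Taking $u=g^2e_a$ gives
$F_k(e_a)\leq1/g$, and the rest follows from the triangle inequality.

(3) Let $u_i$ be a minimizer for $z_i$. Then $u=N^{-1/g}\max_iu_i$ is admissible,
and $1+u\geq N^{-1/g}(1+u_i)$ for each $i$.

(4) Take $H=\{a:u(a)>1\}$, where $u$ is a minimizer for $z$.

(5) The mean of an admissible $u$ over $\supp z$ is at most
$(g^{2g}/n_k)^{1/g}=1/g$. Apply Jensen's inequality to $v\mapsto1/(1+v)$.
\end{proof}

\begin{lemma}\label{classes}
Let $z_1,\dots,z_N\in\cp$ be supported in a common set $Q$ with $\#Q\leq q$. Then
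$\{1,\dots,N\}$ can be divided into at most $g_k^{2q}$ classes so that for each
class $C$ and all $\lambda_i\geq0$
$$
F_k\Big(\sum_{i\in C}\lambda_iz_i\Big)\leq(1+1/g_k)\sum_{i\in C}\lambda_iF_k(z_i).
$$
\end{lemma}

\begin{proof}
Let $u_i$ be a minimizer for $z_i$. For $a\in Q$ round the number
$g_k/(1+u_i(a))\in[1/(2g_k),g_k]$ up to an integer power $w_i(a)$ of $1+1/g_k$. At
most $g_k^2$ powers can occur. Put two indices in the same class if they have the
same vector $w_i$. If $w$ is the vector of the class $C$, then
$F_k(z)\leq\langle w,z\rangle$ for all $z\in\cp$ supported in $Q$, and
$\langle w,z_i\rangle\leq(1+1/g_k)F_k(z_i)$ for $i\in C$.
\end{proof}

\begin{definition}[The space $X$]
For $\mu\in\cp$ define $\psi(\mu)=(\psi_k(\mu))_k\in\cp$ by downward recursion:
$\psi_k(\mu)=0$ for $k>\max\supp\mu$, and
\begin{equation}\label{rec}
\psi_k(\mu)=\mu(k)+F_k\big(\psi(\mu)_{>k}\big).
\end{equation}
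Let $\Phi(\mu)=\sum_k\psi_k(\mu)$. For $x\in c_{00}$ put
$$
t_k(x)=\psi_k(x^2)^{1/2},\qquad \nrm{x}=\Phi(x^2)^{1/2}.
$$
The space $X$ is the completion of $(c_{00},\nrm{\cdot})$.
\end{definition}

We check in Lemma \ref{psi} that this is a norm. Observe that $\psi_k(\mu)$
depends only on $\mu_{\geq k}$. Every downward induction below starts at an index
beyond the supports of all the vectors involved.

\section{Representability of $\ell_2$ in $X$}

We begin with the estimates used throughout the paper.

\begin{lemma}\label{psi}
Let $\mu,\mu_1,\dots,\mu_N,z\in\cp$.
\begin{enumerate}
\item Each $\psi_k$ is a concave gauge, each $t_k$ is a lattice seminorm, and
$\nrm{\cdot}$ is a lattice norm with $\nrm{x}_2\leq\nrm{x}\leq2\nrm{x}_1$.
\item $\psi_k(\mu_1+\dots+\mu_N)\leq N^{\gamma_k}\sum_i\psi_k(\mu_i)$. In
particular $\Phi(\mu_1+\mu_2)\leq2\Phi(\mu_1)+2\Phi(\mu_2)$.
\item If $z(k)\leq16^{1/g_k}(\mu(k)+F_k(z_{>k}))$ for all $k$, then
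$z\leq2\psi(\mu)$.
\item $\Phi(\mu)\leq h_j\big(\nrm{\mu_{<j}}_1+\sum_{l\geq j}\psi_l(\mu)\big)$ for
every $j$.
\item If $\supp\mu\subset[j,\infty)$ and $B\subset[j,\infty)$ is finite, then
$$
\Phi(\mu)^{1/2}\leq2\sum_{l\in B}\psi_l(\mu)^{1/2}
+\Big(h_j\sum_{l\geq j,\ l\notin B}\psi_l(\mu)\Big)^{1/2}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The assertions on $\psi_k$ and $t_k$ follow by downward induction from Lemma
\ref{F}(1), since $t_k(x)^2=x(k)^2+\nrm{(t_l(x))_{l>k}}_{(k)}^2$. As
$\nrm{x}^2=\sum_kt_k(x)^2$, we get a lattice norm dominating $\nrm{\cdot}_2$. By
Lemma \ref{F}(2),
$$
\sum_{l\geq k}t_l(x)\leq|x(k)|+(1+g_k^{-1/2})\sum_{l>k}t_l(x).
$$
Hence $\nrm{x}\leq\sum_lt_l(x)\leq\prod_k(1+g_k^{-1/2})\nrm{x}_1\leq2\nrm{x}_1$.

(2) Use downward induction and Lemma \ref{F}(3).

(3) Downward induction gives $z(k)\leq16^{\gamma_k}\psi_k(\mu)$.

(4) Iterate the inequality
$\sum_{l\geq k}\psi_l(\mu)\leq\mu(k)+(1+g_k)\sum_{l>k}\psi_l(\mu)$.

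(5) For $x\in c_{00}$ supported in $[j,\infty)$ define a sequence $s$ by
$s(l)=|x(l)|$ for $l\geq j$ and $s(k)=\nrm{s_{>k}}_{(k)}$ for $k<j$. Then
$\nrm{x}'=\nrm{s}_2$ is a norm. The computations in (1) and (4) give
$\nrm{x}'\leq2\nrm{x}_1$ and $\nrm{x}'\leq h_j^{1/2}\nrm{x}_2$. Since
$\Phi(\mu)^{1/2}=\nrm{(\psi(\mu)_{\geq j})^{1/2}}'$, it remains to split this
vector into its parts on and off $B$.
\end{proof}

Thus $(e_k)$ is a seminormalized 1-unconditional basis of $X$. The seminorms $t_k$
extend to $X$, and $t_k\leq\nrm{\cdot}$.

\begin{proposition}\label{symm}
The basis $(e_k)$ is symmetric: $\nrm{x'}\leq3\nrm{x}$ whenever $x'$ is a
rearrangement of $x\in c_{00}$.
\end{proposition}

\begin{proof}
For $\mu\in\cp$ let $D\mu=(F_k(\mu_{>k}))_k\in\cp$ and $f=\psi(\mu)-\mu$. Then
$f(k)=F_k(\mu_{>k}+f_{>k})$, so
$$
D\mu(k)+F_k(f_{>k})\leq f(k)\leq2^{1/g_k}\big(D\mu(k)+F_k(f_{>k})\big).
$$
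By downward induction and Lemma \ref{psi}(3) we get
$\psi(D\mu)\leq f\leq2\psi(D\mu)$. Hence
$$
\nrm{\mu}_1+\Phi(D\mu)\leq\Phi(\mu)\leq\nrm{\mu}_1+2\Phi(D\mu).
$$
Let $\mu'$ be a rearrangement of $\mu$. By Lemma \ref{F}(1)--(3),
$$
D\mu'(k)\leq F_k(\mu')=F_k(\mu)\leq2\big(D\mu(k)+k^2\nrm{\mu}_1/g_k\big).
$$
So $D\mu'\leq2(D\mu+\rho)$, where $\rho(k)=k^2\nrm{\mu}_1/g_k$ on $\supp D\mu'$
and $\rho(k)=0$ elsewhere. By Lemma \ref{psi}(1),
$\Phi(\rho)\leq4(\sum_k\rho(k)^{1/2})^2\leq\nrm{\mu}_1$. Therefore
$\Phi(D\mu')\leq4(\Phi(D\mu)+\nrm{\mu}_1)\leq4\Phi(\mu)$, and
$\Phi(\mu')\leq9\Phi(\mu)$.
\end{proof}

For $y_1,\dots,y_N\in c_{00}$ and each $l$ we have
\begin{equation}\label{kh}
\frac13\psi_l\Big(\sum_iy_i^2\Big)\leq\E\,t_l\Big(\sum_i\e_iy_i\Big)^2
\leq\psi_l\Big(\sum_iy_i^2\Big).
\end{equation}
The right inequality is Jensen's inequality for the concave function $\psi_l$. The
left one follows from $\E\,t_l(\sum\e_iy_i)\geq t_l(\E|\sum\e_iy_i|)$ and
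Khintchine's inequality. Summing over $l$, we see that \eqref{kh} holds also with
$\Phi$ and $\nrm{\cdot}$ in place of $\psi_l$ and $t_l$.

\begin{proposition}\label{type}
The space $X$ has cotype 2 and type $p$ for each $1\leq p<2$. It is superreflexive
and not Hilbertian.
\end{proposition}

\begin{proof}
Cotype 2 follows from \eqref{kh} and the superadditivity of $\Phi$. By \eqref{kh}
and Lemma \ref{psi}(2),(4), for every $j$,
$$
\E\nrm{\sum_{i=1}^N\e_iy_i}^2\leq h_jN^{\gamma_j}\sum_{i=1}^N\nrm{y_i}^2.
$$
Fix $p<2$ and $j$ with $p(1+\gamma_j)<2$, and let $\sum\nrm{y_i}^p=1$. For
$s\geq0$ at most $2^{(s+1)p}$ of the vectors have norm in $(2^{-s-1},2^{-s}]$.
Their random sum has $L_2$-norm at most
$h_j^{1/2}2^{(s+1)p(1+\gamma_j)/2}2^{-s}$, and these bounds are summable in $s$.
So $X$ has type $p$. A Banach lattice of type $p>1$ is superreflexive
\cite[Section 1.f]{lt2}.

If $E\subset(k,\infty)$ and $\#E=n_k$, then by Lemma \ref{F}(5), for all signs,
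\begin{equation}\label{flat}
\nrm{\sum_{l\in E}\pm e_l}^2\geq F_k\Big(\sum_{l\in E}e_l\Big)\geq g_kn_k/2.
\end{equation}
Hence $X$ does not have type 2.
\end{proof}

\begin{theorem}\label{ell2}
The space $X$ contains a block sequence equivalent to the unit vector basis of
$\ell_2$.
\end{theorem}

\begin{proof}
Divide $\{2,3,\dots\}$ into intervals $I_1<I_2<\dots$ with $\#I_k=n_k$; then
$\min I_k>k$. Let $\Gamma_0=\{1\}$ and
$\Gamma_{r+1}=\bigcup_{k\in\Gamma_r}I_k$. The sets $\Gamma_r$ are successive
intervals. Put $\alpha_1=1$ and $\alpha_l=\alpha_k/(g_kn_k)$ for $l\in I_k$, and
let $\mu_r=\sum_{l\in\Gamma_r}\alpha_le_l$. We show that $(\mu_r^{1/2})_r$ is the
required sequence.

By Lemma \ref{F}(5) and downward induction,
$$
\psi_k(\mu_r)\geq\alpha_k\prod_{l\geq k}(1+1/g_l)^{-1}\qquad
\text{for }k\in\Gamma_0\cup\dots\cup\Gamma_r.
$$
Thus $\Phi(\mu_r)\geq\psi_1(\mu_r)\geq1/2$, and superadditivity gives
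$\Phi(\sum a_r^2\mu_r)\geq\frac12\sum a_r^2$.

For the upper estimate we majorize $\Phi$ by one linear functional. The vector
equal to $g_k^2/2$ on $I_1\cup\dots\cup I_{k-1}$ and to 0 elsewhere is
$k$-admissible. Hence $F_k(z_{>k})\leq\sum_{l>k}w_{kl}z(l)$, where for $l\in I_p$
we put $w_{kl}=g_k$ if $k\leq p$, and $w_{kl}=2/g_k$ if $k>p$. Define
$W_l=1+\sum_{k<l}W_kw_{kl}$. Multiplying \eqref{rec} by $W_k$ and summing over $k$
we get
$$
\sum_kW_k\psi_k(\mu)\leq\sum_kW_k\mu(k)+\sum_l(W_l-1)\psi_l(\mu),
$$
that is, $\Phi(\mu)\leq\sum_kW_k\mu(k)$ for all $\mu\in\cp$.

By induction $1\leq W_l\leq1+\sum_{k<l}g_kW_k\leq h_l$. So for $l\in I_p$
$$
W_l\leq h_p+g_pW_p+\sum_{k>p}2h_k/g_k\leq(1+2h_p/g_p)\,g_pW_p,
$$
and $\sum_{l\in I_p}W_l\alpha_l\leq(1+2h_p/g_p)W_p\alpha_p$. Passing from each
$\Gamma_s$ to $\Gamma_{s+1}$ we obtain
$\sum_lW_l\mu_r(l)\leq\prod_p(1+2h_p/g_p)\leq2$. Therefore
$\Phi(\sum a_r^2\mu_r)\leq2\sum a_r^2$.
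\end{proof}

\section{Special averages and copies of $X$}

The aim of this section is the following criterion.

\begin{theorem}\label{copy}
Let $(y_i)$ be a normalized block sequence in $X$. Suppose that
$t_{l_i}(y_i)\geq c>0$ for all $i$ and some $l_1<l_2<\dots$. Then there are finite
sets $E_1<E_2<\dots$ and numbers $0<\beta_s\leq1$ such that the vectors
$x_s=\beta_s\sum_{i\in E_s}y_i$ satisfy
$$
\frac c6\nrm{\sum a_se_s}\leq\nrm{\sum a_sx_s}\leq15\nrm{\sum a_se_s}
$$
for all scalars $(a_s)$. Moreover, they have biorthogonal functionals
$x_s^*\in X^*$ of norm at most $2/c$ such that $x\mapsto\sum_sx_s^*(x)x_s$ is a
projection of norm at most $10/c$.
\end{theorem}

\begin{definition}
A vector $x\in c_{00}$ is $k$-special if $\supp x\subset(k,\infty)$ and
$\sum_{l>k}\psi_l(x^2)\leq2/g_k$.
\end{definition}

A $k$-special vector satisfies $\psi_k(x^2)\leq2$, by Lemma \ref{F}(2). If
$\psi_k(x^2)$ is also bounded below, then $x$ can be exchanged for $e_k$. The next
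two lemmas give the two directions of this exchange.

\begin{lemma}\label{lower}
If $x_1,\dots,x_N\in c_{00}$ are disjointly supported and $k_1<\dots<k_N$, then
$$
\nrm{\sum_st_{k_s}(x_s)e_{k_s}}\leq\nrm{\sum_sx_s}.
$$
\end{lemma}

\begin{proof}
Let $\nu_s=\sum_{i\geq s}\psi_{k_i}(x_i^2)e_{k_i}$ and
$\sigma_s=\sum_{i\geq s}x_i^2$. We show $\psi(\nu_s)\leq\psi(\sigma_s)$ by
downward induction on $s$, the case $s=N+1$ being trivial. For $l>k_s$ we have
$\psi_l(\nu_s)=\psi_l(\nu_{s+1})\leq\psi_l(\sigma_s)$. For $l=k_s$ superadditivity
gives
$$
\psi_l(\nu_s)=\psi_l(x_s^2)+\psi_l(\nu_{s+1})
\leq\psi_l(x_s^2)+\psi_l(\sigma_{s+1})\leq\psi_l(\sigma_s).
$$
For $l<k_s$ we have $\nu_s(l)=0$, so the inequality follows from \eqref{rec} by
downward induction on $l$. The case $s=1$ is the assertion.
\end{proof}

\begin{lemma}\label{upper}
Let $x_s$ be $k_s$-special, with $k_s<k_{s+1}$ and $\max\supp x_s<k_{s+1}$ for all
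$s$. Then $\nrm{\sum a_sx_s}\leq5\nrm{\sum a_se_{k_s}}$ for all $(a_s)\in c_{00}$.
\end{lemma}

\begin{proof}
Put $\mu_s=a_s^2x_s^2$, $\nu=\sum a_s^2e_{k_s}$ and
$\beta=\max a_s^2\leq\Phi(\nu)$. For $k\geq0$ let $\sigma_k=\sum_{k_s>k}\mu_s$,
and define $z\in\cp$ by $z(l)=\psi_l(\sigma_{l-1})$.

Let $l>k$. On $[l,\infty)$ the vector $\sigma_k$ is the sum of $\sigma_{l-1}$ and
at most one $\mu_s$, with $k<k_s<l$. By Lemma \ref{psi}(2),
$$
\psi_l(\sigma_k)\leq2^{\gamma_l}\big(z(l)+\zeta_k(l)\big),\qquad\text{where }
\zeta_k(l)=\sum_{k<k_s<l}\psi_l(\mu_s).
$$
Since the $x_s$ are special,
$\nrm{\zeta_k}_1\leq\sum_{k_s>k}2a_s^2/g_{k_s}\leq4\beta/g_{k+1}$. For $k=0$ this
gives
\begin{equation}\label{up1}
\Phi\Big(\sum_s\mu_s\Big)\leq2\nrm{z}_1+\beta.
\end{equation}
For $k\geq1$ we have $\sigma_k(k)=0$, so Lemma \ref{F}(2),(3) gives
$$
\psi_k(\sigma_k)\leq2^{\gamma_k}\big(F_k(z_{>k})+4\beta g_k/g_{k+1}\big).
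$$
Now $\sigma_{k-1}=\sigma_k$ unless $k=k_s$ for some $s$. In that case
$\sigma_{k-1}=\mu_s+\sigma_k$ and $\psi_k(\mu_s)\leq2\nu(k)$. In both cases
$$
z(k)\leq4^{\gamma_k}\big(2\nu(k)+\rho(k)+F_k(z_{>k})\big),
$$
where $\rho(k)=4\beta g_k/g_{k+1}$ on $\supp z$ and $\rho(k)=0$ elsewhere. We have
$4^{\gamma_k}\leq16^{1/g_k}$ and
$\Phi(\rho)\leq4(\sum_k\rho(k)^{1/2})^2\leq\beta$. By Lemma \ref{psi}(2),(3),
$$
\nrm{z}_1\leq2\Phi(2\nu+\rho)\leq8\Phi(\nu)+4\beta\leq12\Phi(\nu).
$$
Together with \eqref{up1} this yields $\Phi(\sum\mu_s)\leq25\Phi(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{copy}]
Given $k$, take a set $E$ of $n_k$ indices $i$ with $l_i>k$ and
$\min\supp y_i>k$, and consider the average
$$
x=(g_kn_k)^{-1/2}\sum_{i\in E}y_i.
$$
By Lemma \ref{psi}(2),
$\sum_{l>k}\psi_l(x^2)\leq n_k^{\gamma_{k+1}}/g_k\leq2/g_k$. So $x$ is
$k$-special. Also $\psi_{l_i}(x^2)\geq c^2/(g_kn_k)$ for $i\in E$. Hence
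$\psi_k(x^2)\geq c^2/2$ by Lemma \ref{F}(5), and $t_k(x)\geq c/2$.

Choose inductively such averages $x_s$, with indices $k_s$ satisfying
$\max\supp x_s<k_{s+1}$. Lemmas \ref{lower} and \ref{upper} give
$$
\frac c2\nrm{\sum a_se_{k_s}}\leq\nrm{\sum a_sx_s}\leq5\nrm{\sum a_se_{k_s}},
$$
and the first assertion follows from Proposition \ref{symm}.

Let $A_s=\supp x_s$. By the Hahn--Banach theorem there is a functional $x_s^*$
with $x_s^*(x_s)=1$ and $|x_s^*(x)|\leq\frac2c\,t_{k_s}(A_sx)$ for all $x$. These
functionals are biorthogonal to $(x_s)$ and have norm at most $2/c$. For
$x\in c_{00}$, Lemmas \ref{upper} and \ref{lower} give
\[
\nrm{\sum_sx_s^*(x)x_s}\leq\frac{10}c\nrm{\sum_st_{k_s}(A_sx)e_{k_s}}
\leq\frac{10}c\nrm{\sum_sA_sx}\leq\frac{10}c\nrm{x}.\qedhere
\]
\end{proof}

\section{Minimality among non-Hilbertian subspaces of $X$}

We come to the main result.

\begin{theorem}\label{main}
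The space $X$ is superreflexive and near Hilbert, has a symmetric basis, contains
$\ell_2$ and is not Hilbertian. There is a constant $K$ such that every
non-Hilbertian subspace of $X$ contains a subspace which is $K$-isomorphic to $X$
and $K$-complemented in $X$.
\end{theorem}

The first sentence was proved in Section 2. In view of Theorem \ref{copy}, we have
to find in each non-Hilbertian subspace vectors $y$ with $t_l(y)$ comparable to
$\nrm{y}$, for arbitrarily large $l$. By Kwapie\'n's theorem and \eqref{kh}, this
reduces to a statement about the cone $\cp$.

\subsection{Two results on the positive cone}

\begin{notation}
For $\mu\in\cp$ let $m_j(\mu)=\max_{l\geq j}\psi_l(\mu)$.
\end{notation}

\begin{lemma}\label{plateau}
For every $r\in\N$ there is $R>r$ with the following property. For each non-zero
$\mu\in\cp$ supported in $(R,\infty)$ there is $j\in[r,R]$ such that
$$
m_j(\mu)\leq2m_{j+2}(\mu)\qquad\text{and}\qquad\Phi(\mu)\leq n_j^2m_j(\mu).
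$$
\end{lemma}

\begin{proof}
Let $R=r+2d$, where $2^d\geq n_{r+2}g_{r+2}$. We omit $\mu$ from the notation. By
Lemma \ref{psi}(4) and Lemma \ref{F}(4), every $j\leq R$ satisfies
$\Phi\leq h_j(1+n_j+2/g_j)m_j\leq n_j^2m_j$.

Suppose that $m_{j+2}<m_j/2$ for all $j\in[r,R]$, and put $m=m_r>0$. Then
$m=\psi_k$ for some $k\in\{r,r+1\}$, and
$m_l\leq2^{-\lfloor(l-r)/2\rfloor}m$ for $r\leq l\leq R$. Lemma \ref{F}(4),
applied to $F_{r+2}$, gives
$$
\sum_{l\geq R}\psi_l\leq n_{r+2}m_R+2\psi_{r+2}/g_{r+2}\leq3m/g_{r+2}.
$$
Since $\mu(k)=0$, Lemma \ref{F}(1),(2) now yields
$$
m^{1/2}\leq g_k^{-1/2}\sum_{k<l<R}\psi_l^{1/2}
+\Big(g_k\sum_{l\geq R}\psi_l\Big)^{1/2}
\leq\Big(7g_k^{-1/2}+(3g_{r+1}/g_{r+2})^{1/2}\Big)m^{1/2}.
$$
The factor on the right is less than 1, a contradiction.
\end{proof}

\begin{proposition}\label{cone}
Let $r\in\N$ and let $R$ be given by Lemma \ref{plateau}. Suppose that
$\mu_1,\dots,\mu_N\in\cp$ are non-zero, are supported in $(R,\infty)$, and satisfy
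$$
\Phi\Big(\sum_i\mu_i\Big)>16n_R^3\sum_i\Phi(\mu_i).
$$
Then there are $\lambda_i\geq0$ such that $\nu=\sum_i\lambda_i\mu_i$ is non-zero
and $\Phi(\nu)\leq169\,m_r(\nu)$.
\end{proposition}

The idea is as follows. We pick a large coordinate $\psi_b$ of $\psi(\sum\mu_i)$
and single out the set $S$ of indices on which it essentially depends. Then we
change the coefficients so that $\psi_b$ stays large, while at the indices away
from $S$ the recursion becomes almost additive on our vectors.

\begin{proof}
Normalize so that $\sum_i\Phi(\mu_i)=1$, and let $\sigma=\sum_i\mu_i$. Take $j$
from Lemma \ref{plateau} for $\sigma$. Let $m=m_{j+2}(\sigma)=\psi_b(\sigma)$,
where $b\geq j+2$. Since $16n_R^3<\Phi(\sigma)\leq2n_j^2m$, we have
\begin{equation}\label{m}
m\geq8h_j,\qquad\text{and}\qquad\psi_l(\sigma)\leq2m\ \text{ for all }l\geq j.
\end{equation}

\medskip
STEP 1. \textit{The indices on which $\psi_b(\sigma)$ depends.}

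For $E\subset\N$ let $E^+=\{l\in\N:\dist(l,E)\leq2\}$. Put
$B=\{b\}^+\subset[j,\infty)$. By Lemma \ref{F}(4) and \eqref{m}, for each
$k\geq j$ there is a set $H_k$ with $\#H_k\leq g_k^{2g_k}$ and
$\sum_{l>k,\,l\notin H_k}\psi_l(\sigma)\leq4m/g_k$. Define
$$
P_{j-1}=B,\qquad P_k=P_{k-1}^+\cup H_k\cup\{k\}\quad(k\geq j).
$$
These sets increase, $\#P_k\leq n_k$ by induction, and
\begin{equation}\label{tail}
\sum_{l\geq k,\ l\notin P_k}\psi_l(\sigma)\leq4m/g_k\qquad(k\geq j).
\end{equation}
For $k\geq j$ put
$$
Q_k=(k,\infty)\cap(P_{k+1}\setminus P_{k-1}).
$$
Let $S$ be the smallest set which contains $b$ and contains $Q_s$ for every
$s\in S$. Then $S\subset[b,\infty)$. Put $U=S^+$, so that
$B\subset U\subset[j,\infty)$.

\begin{claim}\label{closed}
The set $U\setminus B$ is disjoint from $P_j$. If $k\geq j$ and $k\notin U$, then
$Q_k\cap U=\emptyset$.
\end{claim}

\begin{proof}[Proof of Claim \ref{closed}]
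Let $l\in U\setminus B$. Then $|l-s|\leq2$ for some $s\in S\setminus\{b\}$, and
$s\in Q_{s'}$ for some $s'\in S$. Since $s'\geq j+2$, the set $P_{s'-1}$ contains
$P_j^+$. As $s\notin P_{s'-1}$, we get $l\notin P_j$.

Now let $k\geq j$ and $l\in Q_k\cap U$. Then $l\notin P_{k-1}\supset B$, so there
are $s,s'$ as above. From $l\in P_{k+1}$ we get $s\in P_{k+2}$, and since
$s\notin P_{s'-1}$ this gives $s'\leq k+2$. From $s\in P_{s'+1}$ we get
$l\in P_{s'+2}$, and since $l\notin P_{k-1}$ this gives $k\leq s'+2$. Hence
$k\in U$.
\end{proof}

STEP 2. \textit{A truncated recursion.}

For $\mu\in\cp$ and $k\geq j$ define $\phi(\mu)=(\phi_k(\mu))_{k\geq j}$ and the
errors $\omega_k(\mu)$, $\delta_k(\mu)$ by
\begin{gather*}
\phi_k(\mu)=\mu(k)+F_k\big(Q_k\phi(\mu)\big),\\
\omega_k(\mu)=F_k\big(((k,\infty)\setminus Q_k)\,\psi(\mu)\big),\qquad
\delta_k(\mu)=\omega_k(\mu)+g_k\sum_{l>k}\delta_l(\mu),
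\end{gather*}
all of them being 0 for $k>\max\supp\mu$. As in Lemma \ref{psi}, downward
induction shows that $\phi_k$ is a concave gauge, that $\phi_k\leq\psi_k$, and
that
\begin{equation}\label{add}
\phi_k(\nu_1+\dots+\nu_M)\leq M^{\gamma_k}\sum_i\phi_k(\nu_i)
\qquad(\nu_1,\dots,\nu_M\in\cp).
\end{equation}
Moreover
\begin{equation}\label{approx}
\psi_k\leq4^{\gamma_k}(\phi_k+\delta_k)\leq2(\phi_k+\delta_k)\qquad(k\geq j).
\end{equation}
Indeed, if this holds for all indices greater than $k$, then by Lemma
\ref{F}(2),(3)
\begin{align*}
\psi_k(\mu)&\leq\mu(k)+2^{1/g_k}\big(F_k(Q_k\psi(\mu))+\omega_k(\mu)\big),\\
F_k(Q_k\psi(\mu))&\leq4^{\gamma_{k+1}}2^{1/g_k}
\Big(F_k(Q_k\phi(\mu))+g_k\sum_{l>k}\delta_l(\mu)\Big),
\end{align*}
which gives \eqref{approx} for $k$.

From $\sum_{l\geq k}\delta_l=\omega_k+(1+g_k)\sum_{l>k}\delta_l$ we get
$h_j\sum_{k\geq j}\delta_k=\sum_{k\geq j}h_k\omega_k$. We collect all the errors
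in the concave gauge
$$
\Delta(\mu)=\sum_{k\geq j}h_k\omega_k(\mu)+h_j\sum_{l\in U\setminus B}\psi_l(\mu).
$$
An index $l>k$ outside $Q_k$ lies in $P_{k-1}$ or outside $P_{k+1}$. So by
\eqref{m}, \eqref{tail} and Lemma \ref{F}(2),(3),
$$
\omega_k(\sigma)\leq2\big(2mn_{k-1}^2/g_k+4mg_k/g_{k+1}\big).
$$
By Claim \ref{closed} and \eqref{tail},
$\sum_{l\in U\setminus B}\psi_l(\sigma)\leq4m/g_j$. Using $h_k\leq n_{k-1}$ we
obtain
$$
\Delta(\sigma)\leq m\sum_{k\geq1}\big(4n_{k-1}^{-3}+8n_k^{-4}\big)+4mn_{j-1}^{-5}
\leq m/100.
$$
Since $\delta_b\leq\Delta$, inequality \eqref{approx} gives
$\phi_b(\sigma)\geq m/2-m/100\geq m/4$.

\medskip
STEP 3. \textit{Thinning.}

Let $J$ be the set of those $k\in[j,\max\supp\sigma]$ which are not in $U$. For
each $k\in J$ apply Lemma \ref{classes} to the vectors $Q_k\phi(\mu_i)$. This
divides $\{1,\dots,N\}$ into at most $M_k=g_k^{2n_{k+1}}$ sets, which we call the
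$k$-classes. Put $\theta_k=M_k^{-\gamma_{k+3}}$. Then
$\log(1/\theta_k)\leq1/n_{k+2}$, so $\prod_k\theta_k\geq1/2$. Let $\Lambda$ be the
set of $\lambda\in[0,\infty)^N$ with $\sum_i\lambda_i\Phi(\mu_i)=1$, and write
$\sigma_\lambda=\sum_i\lambda_i\mu_i$.

\begin{claim}\label{thin}
For $k\in J$ and $\lambda\in\Lambda$ there is $\lambda'\in\Lambda$ such that
$\supp\lambda'\subset\supp\lambda$, the set $\supp\lambda'$ meets at most
$2n_{k-1}$ of the $k$-classes, and
$$
\Delta(\sigma_{\lambda'})\leq\Delta(\sigma_\lambda),\qquad
\phi_b(\sigma_{\lambda'})\geq\theta_k\phi_b(\sigma_\lambda).
$$
\end{claim}

\begin{proof}[Proof of Claim \ref{thin}]
Let $C$ run over the $k$-classes which meet $\supp\lambda$, and put
$\sigma_C=\sum_{i\in C}\lambda_i\mu_i$. Consider the non-negative solutions
$\tau=(\tau_C)$ of the linear equations
\begin{align*}
\sum_C\tau_C\sum_{i\in C}\lambda_i\Phi(\mu_i)&=1,\\
\sum_C\tau_C\,\sigma_C(s)&=\sigma_\lambda(s)&&(s<k),\\
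\sum_C\tau_C\,\phi_a(\sigma_C)&=\sum_C\phi_a(\sigma_C)&&(a\in P_{k-1},\ a\geq k+3).
\end{align*}
They form a polytope, bounded because of the first equation, which contains
$(1,\dots,1)$. The function $\tau\mapsto\Delta(\sum\tau_C\sigma_C)$ is concave, so
at some vertex $\tau$ its value is at most $\Delta(\sigma_\lambda)$. The number of
non-zero coordinates of a vertex does not exceed the number of equations, which is
at most $k+n_{k-1}\leq2n_{k-1}$. Put $\lambda'_i=\tau_C\lambda_i$ for $i\in C$,
and $\lambda'_i=0$ for the remaining $i$.

Only the last inequality of the claim remains to be checked. For $a\in P_{k-1}$
with $a\geq k+3$, superadditivity and \eqref{add} give
\begin{equation}\label{keep}
\phi_a(\sigma_{\lambda'})\geq\sum_C\tau_C\phi_a(\sigma_C)=\sum_C\phi_a(\sigma_C)
\geq\theta_k\phi_a(\sigma_\lambda).
\end{equation}
Since $k\notin U$, each element of $S$ is either at least $k+3$ or at most $k-3$.
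If $b\geq k+3$ we are done, because $b\in P_{k-1}$.

Otherwise we show by downward induction that
$\phi_s(\sigma_{\lambda'})\geq\theta_k\phi_s(\sigma_\lambda)$ for all $s\in S$
with $s\leq k-3$. For such $s$ we have $Q_s\subset S\cap P_{k-1}$. So each element
of $Q_s$ is covered by \eqref{keep} or by the inductive hypothesis, and
$Q_s\phi(\sigma_{\lambda'})\geq\theta_kQ_s\phi(\sigma_\lambda)$. Also
$\sigma_{\lambda'}(s)=\sigma_\lambda(s)$. The definition of $\phi_s$ now gives the
inequality for $s$. The case $s=b$ is what we need.
\end{proof}

Start with $\lambda=(1,\dots,1)$ and apply Claim \ref{thin} once for each
$k\in J$. The supports only decrease in the process. We end with
$\lambda\in\Lambda$ whose support meets at most $2n_{k-1}$ of the $k$-classes for
every $k\in J$, and such that $\nu=\sigma_\lambda$ satisfies
\begin{equation}\label{nu}
\Delta(\nu)\leq m/100,\qquad m_j(\nu)\geq\phi_b(\nu)\geq m/8.
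\end{equation}

\medskip
STEP 4. \textit{The estimate of $\Phi(\nu)$.}

Let $D_k=\prod_{l\geq k}(1+1/g_l)(2n_{l-1})^{1/g_l}\leq2$. We show by downward
induction that
$$
\phi_k(\nu)\leq D_k\sum_i\lambda_i\phi_k(\mu_i)\qquad(k\geq j,\ k\notin U).
$$
This is trivial for $k>\max\supp\sigma$. Let $k\in J$. By Claim \ref{closed} the
inductive hypothesis applies to all elements of $Q_k$, so
$Q_k\phi(\nu)\leq D_{k+1}\sum_i\lambda_iQ_k\phi(\mu_i)$. Group the terms by
$k$-classes. There are at most $2n_{k-1}$ non-zero groups, so Lemmas \ref{F}(3)
and \ref{classes} give
$$
F_k(Q_k\phi(\nu))\leq D_{k+1}(2n_{k-1})^{1/g_k}(1+1/g_k)
\sum_i\lambda_iF_k(Q_k\phi(\mu_i)).
$$
Adding $\nu(k)=\sum_i\lambda_i\mu_i(k)$ completes the induction.

It follows that
$\sum_{k\geq j,\,k\notin U}\phi_k(\nu)\leq2\sum_i\lambda_i\Phi(\mu_i)=2$. By
\eqref{approx}, \eqref{m} and \eqref{nu},
\begin{align*}
h_j\sum_{k\geq j,\ k\notin B}\psi_k(\nu)
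&\leq4h_j+2h_j\sum_{k\geq j}\delta_k(\nu)+h_j\sum_{k\in U\setminus B}\psi_k(\nu)\\
&\leq4h_j+2\Delta(\nu)\leq m\leq8m_j(\nu).
\end{align*}
The set $B$ has five elements, so Lemma \ref{psi}(5) yields
$\Phi(\nu)^{1/2}\leq(10+\sqrt8)\,m_j(\nu)^{1/2}$. Hence
$\Phi(\nu)\leq169\,m_j(\nu)\leq169\,m_r(\nu)$.
\end{proof}

\subsection{The $d_2$-minimality}

\begin{corollary}\label{peak}
Let $Y$ be a non-Hilbertian subspace of $X$, $r\in\N$ and $\eta>0$. Then there are
a normalized $y\in c_{00}$ and $l\geq r$ such that
$$
\min\supp y>r,\qquad\dist(y,Y)<\eta,\qquad t_l(y)\geq1/23.
$$
\end{corollary}

\begin{proof}
Take $R$ from Lemma \ref{plateau}. The vectors of $Y$ supported in $(R,\infty)$
form a subspace of finite codimension in $Y$, which is therefore not Hilbertian.
It has cotype 2, so by Kwapie\'n's theorem it fails type 2. Hence it contains
non-zero vectors $v_1,\dots,v_N$ with
$$
\E\nrm{\sum_i\e_iv_i}^2>16n_R^3\sum_i\nrm{v_i}^2.
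$$
Take an initial interval $I$ of $\N$ so long that the vectors $y_i=Iv_i$ are
non-zero and satisfy the same inequality, and that
$\nrm{v-Iv}\leq\frac\eta2\nrm{Iv}$ for all $v$ in the span of $v_1,\dots,v_N$.

By \eqref{kh} the vectors $\mu_i=y_i^2$ satisfy the hypothesis of Proposition
\ref{cone}. So there are $\lambda_i\geq0$ and $l\geq r$ such that
$\nu=\sum\lambda_iy_i^2$ satisfies $0<\Phi(\nu)\leq169\,\psi_l(\nu)$. Let
$y_\e=\sum_i\e_i\lambda_i^{1/2}y_i$. Using \eqref{kh} again we get
$$
\E\nrm{y_\e}^2\leq\Phi(\nu)\leq507\,\E\,t_l(y_\e)^2<23^2\,\E\,t_l(y_\e)^2.
$$
Thus $\nrm{y_\e}<23\,t_l(y_\e)$ for some choice of signs, and
$y=y_\e/\nrm{y_\e}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be a non-Hilbertian subspace of $X$. By Corollary \ref{peak} we can choose
inductively a normalized block sequence $(y_i)$, indices $l_1<l_2<\dots$ and
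vectors $y_i'\in Y$ such that
$$
t_{l_i}(y_i)\geq1/23\quad\text{for all }i,\qquad\sum_i\nrm{y_i-y_i'}\leq1/100.
$$
Apply Theorem \ref{copy} with $c=1/23$ to obtain $x_s=\beta_s\sum_{i\in E_s}y_i$
and $x_s^*$. The closed span $Z$ of $(x_s)$ is isomorphic to $X$ and complemented
in $X$, with universal constants.

Put $x_s'=\beta_s\sum_{i\in E_s}y_i'\in Y$. Then
$\sum_s\nrm{x_s^*}\,\nrm{x_s'-x_s}\leq46/100$. Hence
$$
Tx=x+\sum_sx_s^*(x)(x_s'-x_s)
$$
is an automorphism of $X$ with $\nrm{T},\nrm{T^{-1}}\leq2$, and $Tx_s=x_s'$. The
subspace $TZ\subset Y$ is the required copy of $X$.
\end{proof}

\section{A note on the subspaces of $X$ and on the dual space}

\begin{corollary}
The space $X$ is $d_2$-minimal, saturated with $\ell_2$ and not minimal. Every
subspace of $X$ is mutually embeddable with exactly one of the spaces $\ell_2$ and
$X$, and both cases occur.
\end{corollary}

\begin{proof}
By Theorem \ref{main} a subspace of $X$ is isomorphic to $\ell_2$ or contains $X$.
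Moreover $\ell_2$ embeds into $X$, and $X$ does not embed into $\ell_2$.
\end{proof}

A space $Y$ is \textit{asymptotically Hilbertian} if there is $L$ such that for
each $n$ some subspace $Y_n$ of finite codimension in $Y$ has all its
$n$-dimensional subspaces $L$-isomorphic to $\ell_2^n$. The next corollary answers
the two questions of \cite{rk} quoted in the Introduction.

\begin{corollary}
The space $X$ is a non-Hilbertian, near Hilbert space with a symmetric basis in
which every non-Hilbertian subspace is $d_2$-minimal, and every asymptotically
Hilbertian subspace is Hilbertian.
\end{corollary}

\begin{proof}
If $Y\subset X$ is not Hilbertian, then $Y$ embeds into $X$, and $X$ embeds into
each non-Hilbertian subspace of $Y$. So $Y$ is $d_2$-minimal. Suppose that $Y$ is
also asymptotically Hilbertian. Each $Y_n$ is non-Hilbertian and so contains a
$K$-isomorphic copy of $X$. Then all finite dimensional subspaces of $X$ are
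$KL$-isomorphic to Euclidean spaces, which contradicts \eqref{flat}.
\end{proof}

\begin{corollary}
Every non-Hilbertian subspace $Y$ of $X$ is isomorphic to $Y\oplus X$. Every
infinite dimensional quotient of $X^*$ is Hilbertian or has a complemented
subspace isomorphic to $X^*$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $Y$ is isomorphic to $X\oplus Z$ for some space $Z$. By
Proposition \ref{symm}, $X$ is isomorphic to $X\oplus X$. This gives the first
assertion. Since $X$ is reflexive, the quotients of $X^*$ are the duals of the
subspaces of $X$, and the second assertion follows.
\end{proof}

\begin{remark}
We do not claim that the non-Hilbertian subspaces of $X$ are isomorphic to $X$.
What Theorem \ref{main} shows about Johnson's question is that a negative answer
cannot come from comparing subspaces by embeddability alone, or by the complemented
copies of the whole space which they contain. This remains so for superreflexive
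spaces with a symmetric basis.
\end{remark}

\begin{thebibliography}{99}

\bibitem{as2} G. Androulakis, Th. Schlumprecht, \textit{Strictly singular,
non-compact operators exist on the space of Gowers and Maurey}, J. London Math.
Soc. 64 (2001).

\bibitem{as} G. Androulakis, Th. Schlumprecht, \textit{The Banach space $S$ is
complementably minimal and subsequentially prime}, Studia Math. 156 (2003).

\bibitem{an} R. Anisca, \textit{The ergodicity of weak Hilbert spaces}, Proc.
Amer. Math. Soc. 138 (2010), 1405--1413; erratum, ibid. 148 (2020), 3199--3201.

\bibitem{cjt} P. G. Casazza, W. B. Johnson, L. Tzafriri, \textit{On Tsirelson's
space}, Israel J. Math. 47 (1984).

\bibitem{cu} W. Cuellar Carrera, \textit{Non-ergodic Banach spaces are near
Hilbert}, Trans. Amer. Math. Soc. 370 (2018); arXiv:1611.05500.

\bibitem{crf} W. Cuellar Carrera, N. de Rancourt, V. Ferenczi, \textit{Local
Banach-space dichotomies and ergodic spaces}, J. Eur. Math. Soc. 25 (2023),
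3537--3598. Numbering as in arXiv:2005.06458.

\bibitem{fr} V. Ferenczi, C. Rosendal, \textit{Ergodic Banach spaces}, Adv. Math.
195 (2005).

\bibitem{g} W. T. Gowers, \textit{An infinite Ramsey theorem and some Banach-space
dichotomies}, Ann. of Math. 156 (2002).

\bibitem{kt} R. Komorowski, N. Tomczak-Jaegermann, \textit{Banach spaces without
local unconditional structure}, Israel J. Math. 89 (1995).

\bibitem{k} S. Kwapie\'n, \textit{Isomorphic characterizations of inner product
spaces by orthogonal series with vector valued coefficients}, Studia Math. 44
(1972).

\bibitem{lt1} J. Lindenstrauss, L. Tzafriri, \textit{Classical Banach Spaces I},
Springer, 1977.

\bibitem{lt2} J. Lindenstrauss, L. Tzafriri, \textit{Classical Banach Spaces II},
Springer, 1979.

\bibitem{mp} A. Manoussakis, A. M. Pelczar, \textit{Quasiminimality in mixed
Tsirelson spaces}, arXiv preprint, December 2008.

\bibitem{rk} N. de Rancourt, O. Kurka, \textit{The ergodicity of Orlicz sequence
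spaces}, arXiv:2501.17756.

\bibitem{r} C. Rosendal, \textit{Incomparable, non-isomorphic and minimal Banach
spaces}, Fund. Math. 183 (2004); arXiv:math/0407111.

\bibitem{s} Th. Schlumprecht, \textit{An arbitrarily distortable Banach space},
Israel J. Math. 76 (1991).

\end{thebibliography}
\end{document}
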